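\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Long arithmetic progressions]{Long arithmetic progressions in sumsets of many geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $k$ geometric progressions of integers are given, with arbitrary ratios and signs, we show that every arithmetic progression in their sumset has length $\exp(O(k\log k))$, and that the exponent has the correct order. The bound extends to sums with $S$-unit coefficients in a number field. For positive integers, we find the number of geometric progressions needed to produce $L$ terms, up to an error $O((\log\log L)^4)$. The proofs combine the quantitative Subspace Theorem with an entropy count and with probabilistic constructions.
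\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

Let $2\le a_1\le\cdots\le a_k$ be integers and write
$$
S_{a_1,\ldots,a_k}=\{a_1^{x_1}+\cdots+a_k^{x_k} \; : \; x_i\in\mathbb Z,\ x_i\ge 0\}.
$$
We ask how long an arithmetic progression (always nonconstant) in such a set can be. We ask the same question when the powers carry coefficients of either sign. Since $k$ geometric progressions of ratio $2$ supply about $(\log_2L)^k$ sums below $L$, one expects the greatest length to be roughly $\exp(k\log k)$. Once signs are allowed, this count says nothing, for a small integer might arise from cancellation among enormous terms.

For two distinct bases, Bennett \cite{Be}, extending work of Chen, Huang and Zhang on $S_{2,3}$, found all $5$-term progressions and deduced that the greatest length is $6$. He raised the problem of treating more bases. In general, the length is bounded in terms of $k$, by results of Hajdu \cite{Ha} and of Jarden and Narkiewicz \cite{JaNa} on sums of elements of a group of finite rank. Hajdu and Luca \cite{HaLu} made the bound explicit, using estimates for the number of solutions of unit equations. The estimate of Amoroso and Viada \cite{AmVi}, which refines \cite{ESS}, already has size $\exp(ck^5\log k)$ for $k$ arbitrary bases. Our main result gives the expected order.

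\begin{thm}\label{thm1}
Let $K$ be a number field and $S$ a set of $s$ places of $K$, including the infinite ones. Let $c_1,\ldots,c_k\in K^*$, let $a_1,\ldots,a_k$ be nonzero $S$-integers, and put
$$
\Sigma=\{c_1a_1^{x_1}\varepsilon_1+\cdots+c_ka_k^{x_k}\varepsilon_k \; : \; x_i\in\mathbb Z,\ \varepsilon_i\in\mathcal O_S^*\}.
$$
Then an $L$-term arithmetic progression in $K$ has at most $(2ks+\log L)^{Cks}$ terms in $\Sigma$, and every arithmetic progression contained in $\Sigma$ has length at most $(2ks)^{Cks}$. Here $C$ is an effectively computable absolute constant.
\end{thm}

\noindent The primes dividing the $a_i$ need not lie in $S$. Thus the case $K=\mathbb Q$, $s=1$ covers all geometric progressions of integers at once. Taking instead $a_i=c_i=1$, we obtain the order of magnitude in a problem of Nathanson.

\begin{cor}\label{cor1}
Fix a finite set of at least two primes. Let $F_\pm(k)$ be the least positive integer which is not a sum of at most $k$ integers, of either sign, composed of these primes. Then $\log F_\pm(k)\asymp k\log k$ for $k\ge2$, with constants depending on the primes.
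\end{cor}

\noindent The lower bound here is due to Hajdu and Tijdeman \cite{HaTi}. For the primes $2$ and $3$, our upper bound shows that infinitely many $n$ require $\gg\log n/\log\log n$ terms, which removes a factor $\log\log\log n$ from a theorem of Dimitrov and Howe \cite{DiHo}.

For positive summands one can be much more precise. The closest earlier work is that of Alon, Alweiss, Liu, Martinsson and Narayanan \cite{AALMN}. They proved the upper bound $k^{(1+o(1))k}$ for sums of $k$ sets of positive integers with boundedly many elements in each interval $[x,2x)$, and showed that some sets of this general kind attain it. We show that pure powers attain it, so that Theorem \ref{thm1} is best possible for fixed $s$, apart from the value of $C$.

\begin{thm}\label{thm2}
Let $M(k)$ be the greatest length of an arithmetic progression in any of the sets $S_{a_1,\ldots,a_k}$. There are absolute constants $c,C>0$ such that $(ck)^k\le M(k)\le (Ck)^k$.
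\end{thm}

\noindent If the first terms may be chosen too, the count with which we began is almost exact.

\begin{thm}\label{thm3}
Let $\nu(L)$ be the least number of infinite geometric progressions of positive integers whose sumset contains an $L$-term arithmetic progression. For $L\ge2^{16}$,
$$
\frac{\log_2L}{\log_2\log_2L}-1\le\nu(L)\le\frac{\log_2L}{\log_2\log_2L}+O\big((\log\log L)^4\big).
$$
\end{thm}

The usual way to count solutions of a unit equation applies the Subspace Theorem in all the variables each time the dimension drops by one. We look instead at the linear span of the solutions near a given one. If this span has few linear relations, the solution can be located cheaply, by the Subspace Theorem in few variables. If it has many, the equation breaks into shorter ones. A single entropy measures both the cost and the saving.

Section \ref{Sec2} collects our tools. Theorem \ref{thm1} and its corollary are proved in Sections \ref{Sec3} and \ref{Sec4}, and Theorems \ref{thm2} and \ref{thm3} in Sections \ref{Sec5}--\ref{Sec7}. In Section \ref{Sec8}, we confirm a prediction of \cite{Be} on $3$-term progressions.

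%------------------------------
\section{Notation and preliminary results}\label{Sec2}
%------------------------------

Implied constants are absolute and effective. We normalize the absolute values of $K$ so that the product formula holds and $h(\alpha)=\frac12\sum_v\big|\log|\alpha|_v\big|$ is the absolute logarithmic height. Vectors are multiplied coordinatewise. For $u\in(K^*)^n$, put
$$
\|u\|=\max_{i,j}h(u_i/u_j).
$$
Diameters refer to the distance $\|u/u'\|$. The array $\log u=(\log|u_i|_v)$ lies in the real vector space of finitely supported arrays $e=(e_{iv})$ with $\sum_ve_{iv}=0$ for each $i$. The same formula defines a seminorm on this space, and
\begin{equation}\label{proj}
\|e\|\le\sum_v\max_ie_{iv}\le n\|e\|.
\end{equation}

We use two standard facts repeatedly. First, by comparison of volumes, a ball of radius $R$ in a $d$-dimensional seminormed space splits into at most $(1+4R/\rho)^d$ sets of diameter at most $\rho$. Secondly, $[K:\mathbb Q]\le2s$. Hence $K$ has at most $8s^2$ roots of unity and, by Dobrowolski \cite{Do}, all other elements of $K^*$ have height $\gg s^{-2}$.

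A vector $x\in(K^*)^n$ is a {\it nondegenerate solution} if $x_1+\cdots+x_n=0$ and no proper nonempty subsum vanishes. Our main Diophantine input is the following.

\begin{prop}[Evertse and Ferretti]\label{EF}
Let $m\ge3$ and $0<\delta\le1$. For each place $v$, let $I_v\subset\{1,\ldots,m\}$ have $m-1$ elements and let $c_{iv}$, $i\in I_v$, be real numbers with sum $0$. Suppose that only finitely many $c_{iv}$ are nonzero and that $\sum_v\max_ic_{iv}\le1$. Consider those $Q\ge m^{1/\delta}$ for which some nondegenerate solution $x\in(K^*)^m$ satisfies
$$
H_Q(x):=\prod_v\max_{i\in I_v}|x_i|_vQ^{-c_{iv}}\le Q^{-\delta}.
$$
They lie in at most $10^54^mm^{10}\delta^{-2}\log(3m/\delta)$ intervals $[Q',Q'^{\,\omega})$, where $\omega=\delta^{-1}\log3m$.
\end{prop}

This is Theorem 2.3 of \cite{EvFe}, applied to the forms $X_1,\ldots,X_{m-1}$ and their sum. For these forms the exceptional subspace is defined by vanishing subsums (Lemma 15.3 of \cite{EvFe}), and so contains no nondegenerate solution. We apply it through a covering argument, as in \cite{ESS}.

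\begin{lem}\label{scales}
Let $m\ge3$ and $\epsilon=1/(20m^2)$. Fix a coset of a finitely generated subgroup $\Gamma$ of $(K^*)^m$, of rank at most $r$. Let $\mathcal X$ consist of those $u$ in the coset, with $\|u\|\ge m^3$, for which $uy$ is a nondegenerate solution for some $y\in(K^*)^m$ with $\|y\|\le\epsilon\|u\|$. Then the numbers $\|u\|$, $u\in\mathcal X$, lie in $m^{O(m+r)}$ intervals of the shape $[X,2X]$.
\end{lem}

\begin{proof}
Choose $c\in\mathcal X$ with $\|c\|\le2\|u\|$ for all $u\in\mathcal X$. The $u$ with $\|u\|\le\|c\|/\epsilon$ account for $O(\log m)$ intervals. For the others, put $X=\|u/c\|$, so that $|X-\|u\||\le\epsilon\|u\|$ and $\|cy\|\le3\epsilon X$.

Split the unit sphere in the span of $\log\Gamma$ into $(1+4/\epsilon)^r$ or fewer sets of diameter at most $\epsilon$, and fix a point $e$ in one of them. If $X^{-1}\log(u/c)$ lies in this set, then $x=uy$ satisfies $\|\log x-Xe\|\le4\epsilon X$. Let $I_v$ omit an index at which $e_{iv}$ is greatest, and let $\bar e_v$ be the mean of $e_{iv}$ over $I_v$. By (\ref{proj}),
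$$
-\frac m{m-1}\le\sum_v\bar e_v=-\frac1{m-1}\sum_v\max_ie_{iv}\le-\frac1m.
$$
The numbers $c_{iv}=(e_{iv}-\bar e_v)/(2m)$ therefore satisfy the hypotheses of Proposition \ref{EF}. With $\log Q=2mX$,
$$
\log H_Q(x)\le4m\epsilon X-\frac Xm\le-\frac{\log Q}{4m^2}.
$$
Proposition \ref{EF}, with $\delta=1/(4m^2)$, now confines $X$, and hence $\|u\|$, to $2^{O(m)}$ intervals of the required shape.
\end{proof}

For our constructions, we need to pass from many residue classes to a complete interval. The first step is a familiar doubling device, going back to Erd\H{o}s and R\'enyi \cite{ErRe}.

\begin{lem}\label{complete}
Let $Q\ge3$ and $H\ge2$ be integers, and let $\mathcal A$ be a set of integers in $[0,HQ)$ which meets at least $\alpha Q>0$ classes modulo $Q$. Then there are integers $b_1,\ldots,b_r\ge2$, with
$$
r\ll\log(1/\alpha)+\log\log Q+\log H,
$$
such that $\mathcal A+\{1,b_1\}+\cdots+\{1,b_r\}$ contains $Q$ consecutive integers.
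\end{lem}

\begin{proof}
If a set misses a proportion $\beta$ of the classes, then, by averaging over $1\le g\le Q$, its sum with some $\{0,g\}$ misses a proportion at most $\beta^2$. Repeat this $p$ times, where $p$ is least with $2^p\alpha>\log Q$. We obtain a subset of $[0,(H+p)Q)$ meeting every class. Now add the sets $\{0,2^iQ\}$ for all $i\ge0$ with $2^i\le H+p$. The result contains every integer in $[(H+p)Q,(H+p+1)Q)$. Finally, translate each two-element set by $1$.
\end{proof}

%------------------------------
\section{Nearby solutions}\label{Sec3}
%------------------------------

Fix $L$ and a number $B\ge\max\{20,s,\log L\}$. If $a$ is a nonzero $S$-integer which is not an $S$-unit, let $\Gamma_a$ be the group generated by $a$ and $\mathcal O_S^*$. By Dirichlet's theorem, projection to the places in $S$ identifies the real span of $\log\Gamma_a$ with $\mathbb R^S$. The remaining coordinates of a point $\xi$ in this span all have one sign, and so
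\begin{equation}\label{dom}
\tfrac12\sum_v|\xi_v|\le\sum_{v\in S}|\xi_v|.
\end{equation}

We consider nondegenerate solutions $u\in G_1\times\cdots\times G_n$. Each $G_i$ is a coset $c_i\Gamma_{a_i}$, except that at most one, the {\it special} one, may instead be a set $c_i\{1,\ldots,L\}$. Let $Z(n)$ be the supremum, over all such $G_i$, of the number of these solutions up to proportionality. Put
$$
F(n)=(n-2)\log B+(n-1)\log(n-1).
$$

\begin{prop}\label{count}
There is an absolute constant $C_0$ such that $Z(n)\le\exp(C_0sF(n))$ for $2\le n\le B$.
\end{prop}

Since $Z(2)=1$, we fix $3\le n\le B$ and sets $G_i$, and write $\mathcal U$ for the set of nondegenerate solutions. Attach an arbitrary group $\Gamma_{a_i}$ to the special index, and put $\Gamma=\prod_i\Gamma_{a_i}$. Every $u\in\mathcal U$ lies in the coset $(c_i)\Gamma$, apart from a factor from $\{1,\ldots,L\}$ in the special coordinate. That coordinate is determined by the others. The two standard facts of Section \ref{Sec2} thus show that
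\begin{equation}\label{small}
\mbox{a subset of $\mathcal U$ of diameter at most $4B^{20}$ has $B^{O(sn)}$ elements, up to proportionality.}
\end{equation}

For $u\in\mathcal U$ and $\rho\ge1$, let $V(u,\rho)$ be the $K$-span of those $u'\in\mathcal U$ with $\|u'/u\|\le\rho$, and let $t(u,\rho)$ be its codimension in $K^n$. Call a nonzero vector of $V=V(u,\rho)$ {\it elementary} if its support is minimal. Such a support has at most $t(u,\rho)+1$ elements, and each vector of $V$ is a sum of elementary vectors supported within its own support.

By (\ref{proj}), the space $u^{-1}V$ has a basis of vectors of projective height at most $n\rho$. Its vector of Pl\"ucker coordinates therefore has height at most $n^2\rho+\log n!\le B^3\rho$. By Cramer's rule, each elementary vector $uy$ of $V$ satisfies
\begin{equation}\label{elem}
\sum_iu_iy_i=0\quad\mbox{and}\quad h(y_i/y_j)\le B^3\rho\ \mbox{ whenever }y_iy_j\ne0.
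\end{equation}

The {\it scale} of $u$, when $\|u\|\ge1$, is the power $X$ of $2$ with $X\le\|u\|<2X$.

\begin{lem}\label{fewscales}
Let $u\in\mathcal U$ have scale $X\ge B^{10}$, and put $t=t(u,XB^{-10})$. Then $t\ge2$ and, for a given value of $t$, there are $B^{O(st)}$ possibilities for $X$.
\end{lem}

\begin{proof}
Split each of the sums (\ref{elem}) into minimal vanishing subsums. Their index sets form a connected hypergraph on $\{1,\ldots,n\}$. Otherwise, some proper subsum would vanish for every elementary vector, and hence for $u$. By the triangle inequality, one of these sets $I$ has $\|u_I\|\ge X/B$, where the subscript denotes restriction. The corresponding $y$ has $\|y_I\|\le XB^{-7}$. If $|I|=2$, these two quantities would be equal. Thus $3\le|I|\le t+1$.

If the special index lies in $I$, move its integer factor from $u$ to $y$. This changes each seminorm by at most $B$. The new vector $u_I$ lies in a fixed coset of a group of rank $s|I|$, has $X/(2B)\le\|u_I\|\le3X$, and satisfies the conditions of Lemma \ref{scales}. There are at most $n^{t+1}$ choices for $I$, and the result follows.
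\end{proof}

The next lemma is an approximate form of the description of a tropical linear space by flags of flats; compare \cite{ArKl}.

\begin{lem}\label{levels}
Let $u\in\mathcal U$, $\rho\ge1$, $t=t(u,\rho)$ and $v\in S$. There is a partition $P^v=(P_1,\ldots,P_t)$ of $\{1,\ldots,n\}$ into nonempty sets such that
\begin{enumerate}
\item for each $l$, some linear form vanishing on $V(u,\rho)$ has support exactly $P_1\cup\cdots\cup P_l$;
\item $\big|\log|u_i/u_j|_v\big|\le2B^3\rho$ whenever $i$ and $j$ lie in the same part.
\end{enumerate}
\end{lem}

\begin{proof}
Renumber so that $|u_1|_v\ge\cdots\ge|u_n|_v$. Let $R_p$ be the space of linear forms in the first $p$ coordinates which vanish on $V=V(u,\rho)$. Its dimension increases, by one each time, at $t$ indices $p_1<\cdots<p_t$. Let $I_l$ be the support of a generic element of $R_{p_l}$, put $I_0=\emptyset$, and take $P_l=I_l\setminus I_{l-1}$. Then $p_l\in P_l$. Also $I_t=\{1,\ldots,n\}$, because $x_1+\cdots+x_n$ vanishes on $V$. This gives (1).

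Suppose that $i\in P_l$ and $i<p_l$. No form in $R_{p_l-1}$ involves $x_i$, so the projection of $V$ to the first $p_l-1$ coordinates contains the $i$-th unit vector. Some elementary vector therefore has support consisting of $i$ and of indices at least $p_l$. From (\ref{elem}),
$$
|u_{p_l}|_v\le|u_i|_v\le n\exp(B^3\rho)\,|u_{p_l}|_v,
$$
which gives (2).
\end{proof}

We fix one such partition for each $u$, $\rho$ and $v$, and define
$$
E(P)=\sum_l|P_l|\log\frac n{|P_l|}\quad\mbox{and}\quad\chi(u,\rho)=\Big\lceil t(u,\rho)\log B+\max_{v\in S}E(P^v)\Big\rceil.
$$
Note that $2\le\chi(u,\rho)\le3n\log B$. This quantity bounds the cost of locating $u$ more precisely.

\begin{lem}\label{refine}
Let $\rho\ge1$, and let $\mathcal A\subset\mathcal U$ have diameter at most $4B^{20}\rho$. If $\chi(u,\rho)\le\chi$ for all $u\in\mathcal A$, then $\mathcal A$ splits into $e^{O(s\chi)}$ sets of diameter at most $B^{10}\rho$.
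\end{lem}

\begin{proof}
There are at most $n^t$ choices for the sizes of $t$ parts, and the multinomial coefficient attached to $P$ is at most $e^{E(P)}$. At a cost $e^{O(s\chi)}$, we may thus suppose that $t$ and all the $P^v$ are constant on $\mathcal A$.

Identify the span of $\log\Gamma$ with $(\mathbb R^S)^n$. By (\ref{dom}), its points satisfy $\|\xi\|\le2s\max_{i,\,v\in S}|\xi_{iv}|$. Let $W$ be the subspace on which, for each $v\in S$, the number $\xi_{iv}$ depends only on the part of $P^v$ containing $i$. It has dimension $st$.

Fix $u^0\in\mathcal A$. For $u\in\mathcal A$, we have $u/u^0=\gamma z$ with $\gamma\in\Gamma$ and $\|z\|\le B$. By Lemma \ref{levels}, $\log|\gamma_i|_v$ varies by at most $5B^3\rho$ on each part of $P^v$. Hence $\log(u/u^0)$ is within $B^5\rho$ of a point of $W$ of seminorm at most $5B^{20}\rho$. It remains to split this ball in $W$ into $B^{O(st)}=e^{O(s\chi)}$ sets of diameter at most $\rho$.
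\end{proof}

%------------------------------
\section{Shorter equations: the proof of Theorem \ref{thm1}}\label{Sec4}
%------------------------------

Put $\kappa=C_0s$, where $C_0\ge16$ will be chosen below, and assume Proposition \ref{count} for fewer than $n$ terms. No implied constant will depend on $C_0$. We first show that the relations in Lemma \ref{levels} repay the cost in Lemma \ref{refine}.

\begin{lem}\label{gain}
If $t(u,\rho)\ge2$, then, up to proportionality, $\mathcal U\cap V(u,\rho)$ has at most
$$
\exp\big(\kappa F(n)-\kappa\chi(u,\rho)/8\big)
$$
elements.
\end{lem}

\begin{proof}
Choose $P=P^v$ with $E(P)$ maximal, and let $\lambda_1,\ldots,\lambda_t$ be the forms in Lemma \ref{levels}. We may take $\lambda_t=x_1+\cdots+x_n$. We recover $x\in\mathcal U\cap V(u,\rho)$ in $t$ stages. Throughout, the indices are divided into {\it clusters}, on each of which $x$ is known up to proportionality. Initially the clusters are singletons.

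At stage $l$, group the terms of $\lambda_l(x)=0$ by clusters. Each cluster contributes a known multiple of one of its coordinates. Discard the zero contributions and split the rest into minimal vanishing subsums. A subsum involving $d+1$ clusters is an equation of the kind counted by $Z(d+1)$. Choosing one of its solutions merges these clusters into one. At the last stage, the nondegeneracy of $x$ forces all remaining clusters to merge.

Suppose that the successive mergers involve $d_1+1,\ldots,d_q+1$ clusters, so that $\sum d_b=n-1$. Each index in $P_l$ is still a singleton at the start of stage $l$, and takes part in a merger at that stage. Thus $q\ge t\ge2$, and the induction hypothesis applies to each subsum. Moreover, the sum $D_l$ of the $d_b$ at stage $l$ is at least $|P_l|/2$. The probability vector $(D_l/(n-1))$ is therefore the average of $(|P_l|/n)$ and another probability vector. By concavity of entropy,
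$$
E':=\sum_bd_b\log\frac{n-1}{d_b}\ge\sum_lD_l\log\frac{n-1}{D_l}\ge\frac{n-1}{2n}E(P)\ge\frac{E(P)}3.
$$

For given $q$, there are at most $n^{2q}$ choices for the $d_b$ and their stages. The clusters to be merged can then be chosen in at most
$$
\prod_b\binom{n-d_1-\cdots-d_{b-1}}{d_b+1}\le n^q\frac{(n-1)!}{d_1!\cdots d_q!}\le n^qe^{E'}
$$
ways. Since
$$
\sum_bF(d_b+1)=F(n)-(q-1)\log B-E',
$$
the number of solutions is at most
$$
e^{\kappa F(n)-(\kappa-1)E(P)/3}\sum_{q\ge t}n^{3q}B^{-\kappa(q-1)}\le\exp\Big(\kappa F(n)-\frac\kappa4\big(t\log B+E(P)\big)\Big).
$$
As $t\log B+E(P)\ge\chi(u,\rho)/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
By (\ref{small}), the solutions with $\|u\|<2B^{20}$ contribute $B^{O(sn)}$. For any other $u$, of scale $X$, put $\rho_i=XB^{-10i}$ and, while $\rho_i\ge1$, put $\chi_i=\chi(u,\rho_i)$. Let $j\ge1$ be least such that
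$$
\chi_{j+1}\le2\chi_j\quad\mbox{or}\quad\rho_{j+2}<1,
$$
and write $\chi=\max\{\chi_j,\chi_{j+1}\}$. The sequence $\chi_1,\ldots,\chi_j$ more than doubles at each step, whence
$$
\chi_1+\cdots+\chi_{j+1}\le3\chi.
$$

Fix $\chi$. There are at most $2^{3\chi}$ sequences $\chi_1,\ldots,\chi_{j+1}$ and, by Lemma \ref{fewscales}, $e^{O(s\chi)}$ scales. The solutions with given sequence and scale form a set of diameter at most $4X$. Apply Lemma \ref{refine} with $\rho=\rho_2,\ldots,\rho_{j+1}$ in turn. In all, the solutions with the given value of $\chi$ are split into $e^{O(s\chi)}$ pieces, each of diameter at most its own $\rho_j$.

If $\rho_{j+2}<1$, then (\ref{small}) applies to the piece. As $\chi\le3n\log B$, all such pieces together contribute $B^{O(sn)}$. Otherwise $\chi\le2\chi_j$. The piece lies in $V(u,\rho_j)$ for any one of its members $u$, and $t(u,\rho_j)\ge t(u,\rho_1)\ge2$, so Lemma \ref{gain} applies. The total number of solutions is therefore at most
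$$
B^{O(sn)}+e^{\kappa F(n)}\sum_{\chi\ge2}\exp\big(O(s\chi)-C_0s\chi/16\big).
$$
Since $F(n)\ge\frac13n\log B$, this is at most $e^{\kappa F(n)}$ when the absolute constant $C_0$ is large enough.
\end{proof}

To prove Theorem \ref{thm1}, write the progression as $N+iD$, $1\le i\le L$, and take $B=\max\{20,k+2,s,\log L\}$. We may replace any $a_j$ which is an $S$-unit by one which is not, since this only enlarges $\Sigma$. A term in $\Sigma$ gives an equation
$$
u_1+\cdots+u_k-N-iD=0,\qquad u_j\in c_j\Gamma_{a_j}.
$$
We omit $-N$ if it is zero, and otherwise regard it as an element of $-N\Gamma_{a_1}$. Choose a minimal vanishing subsum containing the special term $-iD$. There are at most $2^{k+1}$ choices for its index set and, by Proposition \ref{count}, $B^{O(ks)}$ choices for its terms up to proportionality. Each choice makes $i$ a fixed multiple of another term, and so confines $i$ to one coset of some $\Gamma_{a_j}$. As in (\ref{small}), such a coset has $B^{O(s)}$ elements of height at most $B$.

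Thus $B^{O(ks)}$ terms of the progression lie in $\Sigma$, which is the first assertion. If all $L$ of them do, then $\log L\ll ks\log(2ks+\log L)$, and so $\log L\ll ks\log(2ks)$. This proves Theorem \ref{thm1}.

For Corollary \ref{cor1}, let $S$ consist of the given primes and the infinite place of $\mathbb Q$. At most $k(2ks+\log L)^{Cks}$ of the integers $1,\ldots,L$ are sums of $k$ or fewer $S$-units. This is less than $L$ once $\log L$ is a sufficiently large multiple of $k\log k$.

%------------------------------
\section{Large positive terms}\label{Sec5}
%------------------------------

From now on our arguments are elementary, and the notation of the preceding sections is no longer in force. We begin with the upper bound in Theorem \ref{thm2} and the lower bound in Theorem \ref{thm3}, by a count in the spirit of \cite{AALMN}.

Suppose that $D>0$ and that each $N+iD$, $0\le i<L$, is written as a sum of positive terms $u_1\ge\cdots\ge u_k$. Call a summand {\it large} if it exceeds $LD$, {\it small} if it is less than $D/k$, and {\it medium} otherwise. The small summands total less than $D$, so the others determine $i$. If $u_j$ is large and $R=N+LD-u_1-\cdots-u_{j-1}$, then
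\begin{equation}\label{large}
R/(k+1)\le u_j\le R.
\end{equation}

For Theorem \ref{thm3}, put $\ell=\log_2L\ge16$ and suppose that $k\le\ell/\log_2\ell$. By (\ref{large}), each large summand, together with the geometric progression supplying it, can be chosen in at most $k\log_2(2k+2)\le\ell$ ways. For each other geometric progression, we either choose a medium summand or record that the summand is small. This can be done in at most $2+\log_2(kL)\le\ell+\log_2\ell$ ways. Summing over the number of large summands,
$$
2^\ell\le(k+1)(\ell+\log_2\ell)^k\le e(k+1)\ell^k\le\ell^{k+1}.
$$
Hence $k\ge\ell/\log_2\ell-1$.

For Theorem \ref{thm2}, we forget which base supplies a summand. The number of distinct powers of $a_1,\ldots,a_k$ in an interval $[u,(k+1)u]$ is at most
$$
W=k+\log(k+1)\sum_{a=2}^{k+1}\frac1{\log a}\ll k.
$$
The number $T$ of medium powers is thus at most $W(2+\log L/\log(k+1))$. Counting the medium summands as a multiset, we find that
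$$
L\le\sum_{j=0}^kW^j\binom{T+k-j}{k-j}\le W^k(1-1/W)^{-T-1}\le e^5W^kL^{2/\log(k+1)}.
$$
For large $k$, this gives $\log L\le k\log k+O(k)$. Since $M(k)$ is nondecreasing, the upper bound follows for all $k$.

%------------------------------
\section{Pure powers: the proof of Theorem \ref{thm2}}\label{Sec6}
%------------------------------

Let $k$ be large, let $m\le k$ be a positive integer, and put $Q=k^m$. We enlarge a set of residues by adding powers at the positions where its digits carry little information.

\begin{lem}\label{boost}
Let $A\ge8$ divide $m$, let $\mathcal B\subset\{0,\ldots,Q-1\}$ have $k^{m-\delta}$ elements, and let $n$ be an integer with $1\le n\le\delta-5m/A$. There are integers $a_1,\ldots,a_n\ge2$ such that the sums $b+a_1^{x_1}+\cdots+a_n^{x_n}$, with $b\in\mathcal B$ and $1\le a_i^{x_i}\le3Q$, meet at least $|\mathcal B|\,n!\,A^{-n-6m/A}$ classes modulo $Q$.
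\end{lem}

\begin{proof}
Put $X=m/A$ and $Y=k^A$, so that $Q=Y^X$. For $b\in\mathcal B$, let $b^{(j)}=\lfloor b/Y^j\rfloor$, let $\mathcal B_j(b)$ be the set of $b'\in\mathcal B$ with $b'^{(j)}=b^{(j)}$, and put $p_j(b)=|\mathcal B_{j-1}(b)|/|\mathcal B_j(b)|$. Then $\sum_{j=1}^X\log_k(Yp_j(b))=\delta$. We may therefore choose nonnegative integers $t_1(b),\ldots,t_X(b)$, with sum $n$, such that
\begin{equation}\label{room}
t_j(b)=0\quad\mbox{or}\quad k^{t_j(b)+4}\le Yp_j(b).
\end{equation}
In particular $t_j(b)<A$. Consider the pairs $(b,x)$, with $x\in\{1,\ldots,X\}^n$, for which each set $I_j=\{i:x_i=j\}$ has $t_j(b)$ elements. There are at least $|\mathcal B|\,n!\,A^{-n}$ of them.

Choose the $a_i$ independently and uniformly among the integers in $[Y,Y+Y/X]$. For $1\le j\le X$, the possible values of $a_i^j$ are less than $3Y^j$ and at least $Y^{j-1}$ apart. Write
$$
\Phi_j(b,I)=b^{(j-1)}Y^{j-1}+\sum_{i\in I}a_i^j.
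$$
Call $(b,x)$ {\it bad} if, for some $j$, there are $b'\in\mathcal B_j(b)$ with $p_j(b')\ge p_j(b)$, and a set $I'\ne I_j$ of size $t_j(b)$, such that
\begin{equation}\label{close}
|\Phi_j(b,I_j)-\Phi_j(b',I')|<7AY^{j-1}.
\end{equation}
This requires $t_j(b)\ge1$. There are at most $1/p_j(b)$ choices for $b'^{(j-1)}$ and at most $k^{t_j(b)}$ for $I'$. Varying one $a_i$ with $i\in I_j\setminus I'$, we see that (\ref{close}) has probability at most $14AX/Y\le14k/Y$. By (\ref{room}), a pair is bad with probability at most $14k^{-2}$. Fix the $a_i$ so that at least half of the pairs are good.

Label a pair by the numbers $t_j(b)$ and the residues of $b^{(j-1)}$ modulo $7A$, for $1\le j\le X$. There are at most $(7A^2)^X$ labels. We claim that good pairs $(b,x)$ and $(b',x')$ with the same label and the same sum $b+\sum a_i^{x_i}$ coincide. Suppose that $b^{(j)}=b'^{(j)}$ and that $I_l=I'_l$ for $l>j$, as is true for $j=X$. In each sum, the remainder of $b$ or $b'$ modulo $Y^{j-1}$ and the powers with exponent less than $j$ total less than $7AY^{j-1}$. Thus (\ref{close}) holds with $I'=I'_j$. Since the pair with the smaller value of $p_j$ is good, $I_j=I'_j$. The label and (\ref{close}) then give $b^{(j-1)}=b'^{(j-1)}$, and the claim follows by descending induction.

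All our sums are less than $7AQ$, so a class contains at most $7A$ of them. The lemma follows, since $14A(7A^2)^X\le A^{6X}$.
\end{proof}

Let $J$ be least with $2^J\ge\log^2k$, and suppose that $2^J$ divides $m$. Start from the set $\{0\}$, with $\delta_2=m$. For $j=3,\ldots,J$, apply Lemma \ref{boost} to the current set of residues, with
$$
A=2^j\quad\mbox{and}\quad n=n_j=\max\{0,\lfloor\delta_{j-1}-5m/2^j\rfloor\},
$$
doing nothing if $n_j=0$. If the new set has $k^{m-\delta_j}$ residues, then
$$
\delta_j\le\delta_{j-1}-n_j+E_j,\qquad E_j=\frac{n_j\log(e2^jk/n_j)+6jm2^{-j}}{\log k},
$$
where the first term in the numerator is read as $0$ if $n_j=0$.

We claim that $\delta_j\le7k2^{-j}$, as is clear for $j=2$. The claim for $j-1$ gives $n_j\le14k2^{-j}$, whence $E_j\ll jk2^{-j}/\log k$. Since $j\ll\log\log k$, we have $E_j\le k2^{-j}$, while $\delta_{j-1}-n_j\le6k2^{-j}$. This proves the claim. It also shows that
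$$
\sum_jn_j\le m+\sum_jE_j\le m+O(k/\log k).
$$

The resulting sums of powers lie in $[0,7kQ)$ and meet a proportion $k^{-\delta_J}\ge\exp(-7k/\log k)$ of the classes modulo $Q$. By Lemma \ref{complete}, we obtain $Q$ consecutive integers from at most $m+C_1k/\log k$ bases in all, where $C_1$ is absolute. Take for $m$ the largest multiple of $2^J$ not exceeding $k-C_1k/\log k$. Then
$$
\log M(k)\ge m\log k=k\log k-O(k),
$$
which completes the proof of Theorem \ref{thm2}.

%------------------------------
\section{Ratio two: the proof of Theorem \ref{thm3}}\label{Sec7}
%------------------------------

In this section, $\|\beta\|$ is the distance from $\beta$ to the nearest integer. Let $\ell=nw$ be large, where $n$ and $w$ are integers, and suppose that $\Lambda=\log_2\ell$ satisfies $10^5\Lambda^4\le w\le\Lambda^5$. Put
$$
k=\lfloor\ell/\Lambda\rfloor,\qquad t=k/n,\qquad\eta=2^{-2w},
$$
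so that $w/(2\Lambda)\le t\le w/\Lambda$. We will show that, for suitable $c_i$, the sums $\sum c_i2^{x_i}$ with $0\le x_i<\ell$ take $2^{\ell-O(w)}$ values.

Write $J_j=\{jw,\ldots,(j+1)w-1\}$, and call $J_0,\ldots,J_{n-1}$ the {\it blocks}. A vector $(x_1,\ldots,x_k)\in\{0,\ldots,\ell-1\}^k$ is {\it balanced} if the number of its coordinates in each block is within $3\sqrt w$ of $t$. By Chernoff's inequality, at least half of all vectors are balanced. For $0\le\theta<1$ and $0\le x<\ell$, put
$$
m_\theta(x)=\#\{0\le y<\ell \; : \; \|(2^x-2^y)\theta\|\le\eta\}.
$$
The idea of the next lemma, familiar from Lempel--Ziv coding, is that a string with many repeated words has a short description.

\begin{lem}\label{words}
If $(x_1,\ldots,x_k)$ is balanced, then $\int_0^1\prod_im_\theta(x_i)\,d\theta\le2^{O(w)}$.
\end{lem}

\begin{proof}
Call $x$ {\it null} if $\|2^x\theta\|\le4\eta$, and call a block {\it flat} if all its elements are null. A block which is not flat is {\it light} if the maximum of $m_\theta$ on it lies in $[2,\ell^{1/3}]$, and {\it heavy} if this maximum is greater. The {\it pattern} of $\theta$ records which blocks are flat, light and heavy. Let their numbers be $z$, $n_1$ and $n_2$, and put
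$$
f=n-z,\qquad q=\min\{z,f\}+n_1+n_2,\qquad R=(z+n_2+n_1/2)w.
$$
There are at most $2(3n)^q$ patterns with a given value of $q$. We bound first the integrand, and then the measure, on each pattern.

Suppose that $x\in J_j$ is not null, where $1\le j\le n-2$. If $\|2^x\theta\|>2^{1-w}$, then none of $x-w+1,\ldots,x$ is null. Otherwise none of $x,\ldots,x+w-2$ is null. It follows that at least $(f-2)w/6$ integers in $[0,\ell)$ are not null. If now $m_\theta(x)>(\ell+1)/2$, then two consecutive integers $y,y+1$ are counted by $m_\theta(x)$. Thus $\|2^y\theta\|\le2\eta$, and every integer counted is null. In all cases, therefore,
$$
\log_2m_\theta(x)\le\min\Big\{\Lambda,\ \Lambda-\frac{f-2}{6n}\Big\}.
$$
The flat blocks contain at most $zt+3\sqrt w\min\{z,f\}$ of the $x_i$, and so
$$
\sum_i\log_2m_\theta(x_i)\le(z+n_2)w+\frac{n_1w}3-\frac{(z+n_2)ft}{6n}+3q\Lambda\sqrt w+w.
$$
Here $(z+n_2)f/n\ge\frac12\min\{z+n_2,f\}\ge\frac14(q-n_1)$. Using $w\ge10^5\Lambda^4$, we obtain
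\begin{equation}\label{integrand}
\sum_i\log_2m_\theta(x_i)\le R+w-\frac{qw}{96\Lambda}.
\end{equation}

Next write $\theta=0.\theta_0\theta_1\cdots$ in binary, and let $W_x$ be the word $\theta_x\cdots\theta_{x+2w-1}$, read as an integer modulo $2^{2w}$. If $y$ is counted by $m_\theta(x)$, then $W_y-W_x\in\{0,\pm1\}$. Conversely, $y$ is counted if $W_y=W_x$. We describe the digits of $\theta$ as follows.

If $J_j$ is flat, the digits indexed by $J_{j+1}$ all equal the digit just before them. One binary choice for each maximal run of flat blocks prescribes all these digits, and there are at most $q+1$ runs.

Call a word {\it frequent} if it equals $W_y$ for more than $\ell^{1/3}/3$ integers $y\in[0,\ell)$. Every such $y$ lies in a flat, light or heavy block, and at most $9$ words occur in flat blocks. There are thus at most $9+3qw\ell^{-1/3}$ frequent words, and they can be listed in $2^{O(w+q)}$ ways. If $J_j$ is heavy, then some $W_x$ with $x\in J_j$ differs by at most $1$ from a frequent word. One of $\ell^{O(1)}$ choices prescribes this $W_x$, and with it the digits indexed by $J_{j+1}$.

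If $J_j$ is light, choose $x\in J_j$ and $y\ne x$ with $W_y-W_x\in\{0,\pm1\}$. The two words have a common initial segment, after which the rest of $W_x$ is one of $01\cdots1$, $10\cdots0$, $0\cdots0$ and $1\cdots1$. After one of $\ell^{O(1)}$ choices, each digit indexed by $J_{j+1}$ is therefore either prescribed or declared equal to a specified other digit.

This makes $2^{O(w+q\Lambda)}$ descriptions for a given pattern. For one description, join two indices if their digits are declared equal. A component with no prescribed digit either contains an index outside the $z+n_1+n_2$ sets $J_{j+1}$ above, or contains at least two of the $n_1w$ indices arising from light blocks. The description thus removes at least $R$ binary degrees of freedom, and the pattern has measure at most $2^{-R+O(w+q\Lambda)}$. With (\ref{integrand}), the integral is at most
$$
\sum_{q\ge0}2^{O(w+q\Lambda)-qw/(96\Lambda)}=2^{O(w)}.\qedhere
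$$
\end{proof}

Choose $c_1,\ldots,c_k$ independently and uniformly from $\{1,\ldots,2^{3w}\}$. The function $\phi(\beta)=\mathbb E\,e^{2\pi ic_1\beta}$ satisfies $|\phi(\beta)|\le2^{-w}$ when $\|\beta\|>\eta$. For a vector $x$, let $r(x)$ count the $y\in\{0,\ldots,\ell-1\}^k$ with $\sum c_i2^{y_i}=\sum c_i2^{x_i}$. If $x$ is balanced, then
$$
\mathbb E\,r(x)=\int_0^1\prod_{i=1}^k\sum_{y=0}^{\ell-1}\phi\big((2^{x_i}-2^y)\theta\big)\,d\theta\le(1+\ell2^{-w})^k\int_0^1\prod_{i=1}^km_\theta(x_i)\,d\theta\le2^{O(w)}.
$$
Fix the $c_i$ so that the mean of $r(x)$ over balanced $x$ is at most $2^{O(w)}$. By convexity, the number of distinct sums is
$$
\sum_x\frac1{r(x)}\ge\ell^k2^{-O(w)}\ge2^{\ell-O(w)}.
$$
These sums lie in $[0,HQ)$, where $Q=2^\ell$ and $H=k2^{3w}$. They therefore meet a proportion $2^{-O(w)}$ of the classes modulo $Q$, and Lemma \ref{complete} gives $\nu(2^\ell)\le k+O(w)$.

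Given large $L$, take $w=\lceil10^6(\log_2\log_2L)^4\rceil$, and let $\ell$ be the least multiple of $w$ with $2^\ell\ge L$. Then $k\le\log_2L/\log_2\log_2L+w$, and Theorem \ref{thm3} follows.

%------------------------------
\section{Infinite families}\label{Sec8}
%------------------------------

We return to two bases, and record a short proof of a statement predicted in \cite{Be}.

\begin{prop}
Let $b>a>1$ be integers. There are infinitely many $3$-term arithmetic progressions in $S_{a,b}$ if and only if $a$ and $b$ are multiplicatively dependent, or $a=2$ and $b-1$ is a power of $2$.
\end{prop}

\begin{proof}
Infinite families in these two cases are given in Section 9 of \cite{Be}. Suppose that $a$ and $b$ are multiplicatively independent. A progression gives an equation
$$
a^{x_0}+a^{x_2}-2a^{x_1}+b^{y_0}+b^{y_2}-2b^{y_1}=0,
$$
which we split into minimal vanishing subsums. If each subsum involves both bases, then Proposition \ref{count} shows that every exponent occurs in a ratio $a^x/b^y$ from a fixed finite set. By independence, this leaves finitely many progressions.

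Otherwise some subsum involves only one base. If it has three terms, the other three also sum to zero. This forces $x_0=x_1=x_2$ and $y_0=y_1=y_2$, so that the progression is constant. Hence the subsum has two terms, and its base is $a=2$. The remaining terms give $2^x=2b^{y_1}-b^{y_0}-b^{y_2}$ for some $x\in\{x_0,x_2\}$, and the right-hand side is divisible by $b-1$.
\end{proof}

%------------------------------
\section{Concluding remarks}
%------------------------------

Theorem \ref{thm1} bounds the number of terms in a progression, but not their size, and our results do not give a list of the long progressions in $S_{a,b,c}$. We also leave open whether $M(k)^{1/k}/k$ has a limit, and whether the main term in Theorem \ref{thm3} survives when signs are allowed.

It would be interesting to have the bound $\exp(O(k\log k))$ for arbitrary complex ratios, with no dependence on $s$. Our proof uses $S$ through (\ref{dom}), by which a few places control every ratio at once, and through the lower bound for heights in (\ref{small}). Both would need a substitute.

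\end{document}
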